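\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{openprob}{Problem}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\title{ON THE CLIQUES, COLOURINGS AND ISOMORPHISMS OF ALMOST ALL STEINHAUS GRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A binary sequence of length $n-1$ generates a triangle in which every entry is the sum modulo $2$ of the two entries above it. This triangle is the upper half of the adjacency matrix of a graph on $n$ vertices, called a \textit{Steinhaus graph}. These graphs were introduced by Molluzzo in the 1970s. Brand proved in 1992 that almost all of them have diameter $2$, and Brand and Jackson proved in 1994 that they have the same almost sure first-order properties as ordinary random graphs. In this paper, we determine their typical clique, independence and chromatic numbers, which lie beyond the first-order theory. For almost all Steinhaus graphs, the clique number and the independence number take one of the two values given by the theorem of Bollob\'as, Erd\H{o}s and Matula, and the chromatic number is $(1+o(1))n/(2\log_2n)$. We also show that there are $(1+o(1))2^{n-2}$ Steinhaus graphs on $n$ vertices up to isomorphism. The proofs rest on an estimate which confines the linear relations in a Steinhaus triangle to entries whose positions differ by a few signed powers of $2$.
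\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$ and let $s=(a_{1,2},\ldots,a_{1,n})$ be a sequence of length $n-1$ in $\F_2$. We extend it to a triangular array by the rule
\begin{equation}\label{rule}
a_{i+1,j+1}=a_{i,j}+a_{i,j+1},\qquad 1\leq i<j<n.
\end{equation}
The \textit{Steinhaus graph generated by $s$} has vertex set $[n]$, and two vertices $i<j$ are adjacent when $a_{i,j}=1$. Figure~\ref{fig1} shows the adjacency matrix obtained from $s=(1,0,1,1)$. A property holds for \textit{almost all} Steinhaus graphs if the proportion of the $2^{n-1}$ sequences for which it holds tends to $1$ as $n\to\infty$.

\begin{figure}[h]
$$
\begin{pmatrix}
0&\mathbf1&\mathbf0&\mathbf1&\mathbf1\\
1&0&\mathbf1&\mathbf1&\mathbf0\\
0&1&0&\mathbf0&\mathbf1\\
1&1&0&0&\mathbf1\\
1&0&1&1&0
\end{pmatrix}
$$
\caption{\label{fig1}The adjacency matrix of a Steinhaus graph}
\end{figure}

Steinhaus graphs were defined by Molluzzo \cite{molluzzo}, and their early theory is surveyed in \cite{survey}. Brigham and Dutton \cite{BD} conjectured that almost all of them have diameter $2$. Brand \cite{brand} proved this, and Brand and Jackson \cite{BJ} extended the result to every first-order property of almost all graphs. One is led to ask how far the analogy with the random graph $G(n,1/2)$ goes for global parameters.

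\begin{prob}
Determine the clique number $\omega$, the independence number $\alpha$ and the chromatic number $\chi$ of almost all Steinhaus graphs, and the asymptotic number of Steinhaus graphs up to isomorphism.
\end{prob}

This formulation is ours. To our knowledge, even the typical order of magnitude of $\omega$ and $\alpha$ was unknown. For $G(n,1/2)$, the first two parameters were found by Bollob\'as and Erd\H{o}s \cite{BE} and by Matula \cite{matula}, and the third by Bollob\'as \cite{bollobas}. A random Steinhaus graph uses only $n-1$ random bits, and by (\ref{rule}) its edges are not even $3$-wise independent. The results of Alon and Nussboim \cite{AN} on cliques under limited independence therefore do not apply. The closest results concern another model with linearly many random bits, the random Cayley sum graph of a cyclic group of prime order $n$. Green \cite{green1} showed that its clique number is $O(\log n)$, Green and Morris \cite{GM} obtained $(2+o(1))\log_2n$, and Green \cite{green2} then found its chromatic number asymptotically.

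We solve all parts of the Problem. Throughout, $\log$ is the logarithm to base $2$, and
$$
r(n)=2\log n-2\log\log n+2\log(e/2)+1.
$$
For every $\eps>0$, we prove that almost all Steinhaus graphs satisfy
$$
\lfloor r(n)-\eps\rfloor\leq\omega,\alpha\leq\lfloor r(n)+\eps\rfloor
\qquad\text{and}\qquad
\chi=(1+o(1))\frac{n}{2\log n},
$$
exactly as $G(n,1/2)$ does. We also prove that the number of isomorphism classes is $(1+o(1))2^{n-2}$.

Section 2 encodes edges by rational functions and locates the linear relations between them. Section 3 deals with the sets of vertices which carry many relations. The clique and independence numbers are obtained in Section 4, the chromatic number in Section 5 and the number of isomorphism classes in Section 6. Some remaining questions are collected in Section 7.

\section{Generalities on linear relations between edges}

From now on $n$ is large, $\ell=\log n$, and $G$ is the Steinhaus graph generated by a uniformly random sequence. We write \textit{whp} for ``with probability tending to $1$''.

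\subsection{Edges as rational functions}

In the field $\F_2(x)$, we set $y=1+x$ and
$$
m(i,j)=x^iy^{-j},\qquad (i,j)\in\Z^2.
$$
The \textit{rank} $\rho(P)$ of a finite set $P\subset\Z^2$ is the dimension of the $\F_2$-space $\langle P\rangle$ spanned by the monomials $m(p)$, $p\in P$. A pair of vertices $i<j$ is identified with the point $(i,j)$. For $S\subset[n]$, we write $\rho(S)$ for the rank of the set of all pairs of $S$.

\begin{prop}\label{dictionary}
There are a finite-dimensional space $V\subset\F_2(x)$ and a uniformly random linear form $f$ on $V$ such that $a_{i,j}=f(m(i,j))$ for all $1\leq i<j\leq n$. In particular, the entries indexed by a set $P$ of pairs take prescribed values with probability at most $2^{-\rho(P)}$. They are independent and uniform if $\rho(P)=|P|$.
\end{prop}

\begin{proof}
The functions $m(1,j)$, $2\leq j\leq n$, have poles of distinct orders at $1$, so they form a basis of their span $V$. Define $f$ by $f(m(1,j))=a_{1,j}$. Since $m(i,j)+m(i,j+1)=m(i+1,j+1)$, the first assertion follows by induction on $i$. The restriction of $f$ to any subspace is uniform, which gives the others.
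\end{proof}

We denote by $\ord_0$ and $\ord_1$ the orders of vanishing at $x=0$ and at $x=1$, so that $\ord_0m(i,j)=i$ and $\ord_1m(i,j)=-j$. By Gaussian elimination on Laurent expansions, each of them takes exactly $d$ values on the non-zero elements of a space of dimension $d$. Note that $\rho(P)=|P|$ if $P$ lies in a single row or a single column.

The relations with three terms are well known.

\begin{lem}\label{three}
If three distinct monomials have sum zero, then they are $m(i,j)$, $m(i,j+q)$ and $m(i+q,j+q)$ for some integers $i$, $j$ and $q\geq1$.
\end{lem}

\begin{proof}
Among the three points $(i,j)$, each of the quantities $\min i$, $\max j$ and $\max(i-j)$ is attained at least twice, as we see from the orders at $0$, $1$ and $\infty$. Any two of the numbers $i$, $j$, $i-j$ determine the point. The three coincidences therefore involve three different pairs of points, which forces the stated shape.
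\end{proof}

\subsection{Relations between distant edges}

For $u,v\in\Z$, let $\dist(u,v)$ be the least number of terms $\pm2^a$, $a\geq0$, whose sum is $u-v$. This is a metric. On $\Z^2$, we use the maximum of the distances in the two coordinates. An integer of absolute value less than $n$ is determined by its residue modulo $2^M$, where $M=\lceil\ell\rceil+1$, and this residue only involves the terms with $a<M$. Hence, for $v\in[n]$ and every integer $t\geq1$,
\begin{equation}\label{ball}
|\{u\in[n]:\dist(u,v)\leq t\}|\leq(2M+1)^t\leq(3\ell)^t.
\end{equation}

Relations between the monomials $m(i,j)$ govern the higher-order mixing of Ledrappier's system \cite{ledrappier}. For a fixed number of terms, they were described by Arenas-Carmona, Berend and Bergelson \cite{ABB} and, in much greater generality, by Derksen and Masser \cite{DM}. We need an estimate which is logarithmic in the number of terms. Its proof applies at random the Cartier operators, whose use for such equations is familiar from Derksen's work \cite{derksen}.

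\begin{thm}\label{key}
Let $P$ and $Q$ be finite subsets of $\Z^2$ such that
$$
\sum_{p\in P}m(p)=\sum_{q\in Q}m(q)\neq0.
$$
Then $\sum_{p\in P,\,q\in Q}(2/3)^{\dist(p,q)}\geq1$.
\end{thm}

\begin{proof}
Every $g\in\F_2(x)$ is uniquely of the form $A^2+xB^2$, and we set $C(g)=B$. The map $C$ is additive, its kernel is the set of squares, and $C(g)^2$ is the derivative of $g$. The derivatives of $x$, $y$ and $xy$ are all equal to $1$, so
$$
C(x^ay^b)=
\begin{cases}
0&\text{if $a$ and $b$ are both even},\\
x^{\lfloor a/2\rfloor}y^{\lfloor b/2\rfloor}&\text{otherwise}.
\end{cases}
$$
Consider the four operators $g\mapsto C(zg)$, with $z\in\{1,x,y,xy\}$. No quotient of two distinct values of $z$ is a square. Thus at most one of the four annihilates a given $g\neq0$.

Let $g_0$ be the common value of the two sums. We obtain $g_{t+1}$ from $g_t$ by applying an operator chosen uniformly among the three or four which do not annihilate $g_t$. We apply the same operators to each monomial, and we say that $(p,q)\in P\times Q$ is \textit{alive} at time $t$ if the images of $m(p)$ and $m(q)$ are both non-zero. Since $g_t\neq0$, some pair is alive at every time.

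Fix a pair $(p,q)$. While it is alive, let $\delta_t\in\Z^2$ be the difference between the exponent vectors of its two monomials at time $t$. Call the time $t$ \textit{risky} if the pair is alive and $\delta_t\notin2\Z^2$, and let $R_t$ be the number of risky times before $t$. At a risky time, the two monomials are annihilated by two different operators, at least one of which may be chosen. The pair then survives with conditional probability at most $2/3$. By induction on $t$,
\begin{equation}\label{martingale}
\E\left[(3/2)^{R_t}\,\mathbf1_{(p,q)\text{ alive at time }t}\right]\leq1.
\end{equation}

If the pair is alive at time $t+1$, then $\delta_t=2\delta_{t+1}+\eta_t$, where $\eta_t\in\{0,\pm1\}^2$ vanishes unless $t$ is risky. So there is a time $T$, depending only on $P$ and $Q$, at which every living pair has $\delta_T\in\{0,\pm1\}^2$. Then $\delta_T$ also vanishes unless $T$ is risky. The formula
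$$
\delta_0=\sum_{t<T}2^t\eta_t+2^T\delta_T
$$
gives $\dist(p,q)\leq R_{T+1}$. By (\ref{martingale}), the pair is alive at time $T+1$ with probability at most $(2/3)^{\dist(p,q)}$. These probabilities add up to at least $1$.
\end{proof}

We set $h=\lceil21\log\ell\rceil$, and call two vertices, or two points, \textit{close} if their distance is at most $h$.

\begin{cor}\label{direct}
Let $P_1,\ldots,P_t\subset\Z^2$ have at most $\ell^6$ points in total, and suppose that no two points from different sets are close. Then the sum $\langle P_1\rangle+\cdots+\langle P_t\rangle$ is direct.
\end{cor}

\begin{proof}
Otherwise Theorem~\ref{key} applies to a subset of some $P_i$ and a subset of the union of the others. This is impossible because $\ell^{12}(2/3)^h<1$.
\end{proof}

A set of vertices is \textit{separated} if its elements are at mutual distance greater than $2h$. We have $(3\ell)^{2h}=n^{o(1)}$. By (\ref{ball}), for $k\leq2\ell$, all but a proportion $n^{-1+o(1)}$ of the $k$-subsets of $[n]$ are separated. The same holds among the $k$-subsets containing a given vertex.

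\begin{cor}\label{twosets}
Let $S$ and $S'$ be separated sets of at most $2\ell$ vertices. Then the entries indexed by the pairs contained in $S$ or in $S'$ are independent and uniform.
\end{cor}

\begin{proof}
Each such pair is close to at most one other, by the triangle inequality. We can therefore apply Corollary~\ref{direct} to a partition of these pairs into sets of size at most $2$. Two distinct monomials are linearly independent over $\F_2$, and Proposition~\ref{dictionary} concludes.
\end{proof}

\section{Sets of vertices of small rank}

Let $S\subset[n]$ have at most $2\ell$ elements. Its \textit{clusters} are the connected components of the closeness relation on $S$. For two clusters $C$ and $C'$, possibly equal, the \textit{block} $[C,C']$ is the set of points $(i,j)\in C\times C'$ with $i<j$. Points in different blocks are not close. By Corollary~\ref{direct}, the spaces spanned by the blocks are in direct sum.

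Our first estimate plays the part of Freiman's lemma in the study of Cayley graphs \cite{GM}.

\begin{prop}\label{freiman}
If $S$ has $k\leq2\ell$ vertices and $d$ clusters, then
$$
\rho(S)\geq\binom k2-\binom{k-d}2.
$$
\end{prop}

\begin{proof}
We first note that $\rho(A\times B)\geq|A|+|B|-1$ for non-empty finite $A,B\subset\Z$. Indeed, let $a_0=\min A$ and $b_0=\min B$. After division by $m(a_0,b_0)$, the monomials of $A\times B$ include the polynomials $x^{a-a_0}$, for $a\in A$, and the functions $y^{b_0-b}$, for $b\in B\setminus\{b_0\}$. These are linearly independent.

Let $C$ and $C'$ be clusters with $\min C<c=\min C'$. Let $C^-$ and $C^+$ be the parts of $C$ below and above $c$. Then $[C,C']\supset C^-\times C'$ and $[C',C]\supset\{c\}\times C^+$. These two blocks thus have total rank at least $|C|+|C'|-1$. Moreover, $[C,C]$ contains $|C|-1$ points of one row. Summing, we get
$$
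\rho(S)\geq(d-1)k-\binom d2+k-d=\binom k2-\binom{k-d}2.\qedhere
$$
\end{proof}

When the rank is almost linear in $k$, the sets $S$ are too numerous for a union bound. We shall replace such a set by a much smaller subset which retains about half of the rank guaranteed above. This idea has been used for sumsets in \cite{BLT} and for Cayley graphs in \cite{CDM}.

\begin{lem}\label{sample}
Let $A,B\subset\Z$ be finite, with $|B|=t$, and let $1\leq L\leq t$. Then there is $A'\subset A$ such that
$$
|A'|\leq\lceil|A|/L\rceil\qquad\text{and}\qquad\rho(A'\times B)\geq(1-L/t)|A|.
$$
The same statement holds with $B\times A'$ in place of $A'\times B$.
\end{lem}

\begin{proof}
Let $W$ be the span of the $y^{-b}$, $b\in B$, and let $D$ be the set of the $t$ values of $\ord_0$ on $W\setminus\{0\}$. Start with $A'=\emptyset$ and write $U=\sum_{a\in A'}x^aW$. As long as $\dim U<|A|$, add to $A'$ an element of $A$ which increases $\dim U$ by at least $L$, if there is one. This stops after at most $\lceil|A|/L\rceil$ steps.

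Suppose that $\dim U<|A|$ at the end. Then $\dim(U\cap x^aW)\geq t-L$ for every $a\in A$. So at least $t-L$ elements of $a+D$ are values of $\ord_0$ on $U\setminus\{0\}$. An integer belongs to $a+D$ for at most $t$ values of $a$, whence $t\dim U\geq(t-L)|A|$. For $B\times A'$, we use the span of the $x^b$, the multipliers $y^{-a}$ and $\ord_1$.
\end{proof}

We set $\lambda=\lceil(\log\ell)^3\rceil$.

\begin{prop}\label{fingerprint}
Let $2\ell-\sqrt\ell\leq k\leq2\ell$. Let $S$ be a set of $k$ vertices with fewer than $\lambda$ clusters and with $\rho(S)<2\lambda\ell$. Then there are an integer $1\leq d<\lambda$, vertices $z_1,\ldots,z_d$ and a set $F\subset S$ such that
\begin{itemize}
\item $|F|\leq\ell^{19/20}$,
\item every element of $F$ is at distance at most $9h\lambda$ from some $z_i$,
\item $\rho(F)\geq(d+\frac12)\ell$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step (1):} Every cluster has diameter at most $9h\lambda$.

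Let $Y$ be a maximal subset of $S$ with no two elements close. By Corollary~\ref{direct}, applied to rows, the pairs of $S$ whose first coordinate is in $Y$ have linearly independent monomials. So do those whose second coordinate is in $Y$. Hence $\rho(S)\geq|Y|(k-1)/2$, and $|Y|\leq3\lambda$.

Along a chain of close vertices, replace each vertex by a close element of $Y$, and remove the loops. This leaves at most $|Y|$ elements at consecutive distances at most $3h$. The ends of the chain are therefore at distance at most $2h+3h(|Y|-1)\leq9h\lambda$.

\medskip
\noindent\textbf{Step (2):} Construction of $F$.

Let $C_1,\ldots,C_d$ be the clusters with at least $\sqrt\ell$ elements, in non-increasing order of size, and choose $z_i\in C_i$. Together they contain $k'=2\ell-O(\lambda\sqrt\ell)$ vertices. Let $t=\lceil\ell^{1/5}\rceil$ and $L=\lceil\ell^{1/10}\rceil$.

The cluster $C_j$ contains $\lfloor|C_j|/t\rfloor$ disjoint groups of $t$ consecutive elements. One of them, say $B_j$, spans an interval containing only $O(\ell^{7/10})$ vertices of $S$. For $i<j$, we apply Lemma~\ref{sample} with $B=B_j$, first to the part of $C_i$ below $B_j$ and then, in its second form, to the part of $C_i$ above $B_j$. This gives subsets of $[C_i,C_j]$ and $[C_j,C_i]$ of total rank at least $|C_i|-O(\ell^{9/10})$.

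For each $i$, we also apply the lemma with $B$ the $t$ largest elements of $C_i$ and $A=C_i\setminus B$. This gives a subset of $[C_i,C_i]$ of rank at least $|C_i|-O(\ell^{9/10})$.

Let $F$ be the union of all the sets $A'$ and $B$ used. Then $|F|=O(\lambda^2\ell^{9/10})$. Since the blocks are in direct sum,
\begin{align*}
\rho(F)&\geq\sum_{i<j}\frac{|C_i|+|C_j|}2+\sum_i|C_i|-O(\lambda^2\ell^{9/10})\\
&=\frac{(d+1)k'}2-o(\ell)=(d+1)\ell-o(\ell).\qedhere
\end{align*}
\end{proof}

\section{Cliques and independent sets}

\begin{thm}\label{clique}
Let $\eps>0$. For almost all Steinhaus graphs on $n$ vertices, both $\omega$ and $\alpha$ lie between $\lfloor r(n)-\eps\rfloor$ and $\lfloor r(n)+\eps\rfloor$.
\end{thm}

\begin{proof}
Let $\mu_k=\binom nk2^{-\binom k2}$. For $k\sim2\ell$, Stirling's formula gives
\begin{equation}\label{stirling}
\frac1k\log\mu_k=\frac{r(n)-k}2+o(1).
\end{equation}

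\noindent\textbf{Lower bound.} Let $k=\lfloor r(n)-\eps\rfloor$, so that $\mu_k\to\infty$. Let $X$ be the number of separated cliques of size $k$. By Corollary~\ref{twosets}, the usual second moment computation \cite{BE} applies: $\E X=(1-o(1))\mu_k$ and
$$
\Var X\leq\mu_k^2\sum_{j=2}^kg_j,\qquad g_j=\frac{\binom kj\binom{n-k}{k-j}}{\binom nk}\,2^{\binom j2}.
$$
For $j\leq3k/4$, we have $g_j\leq(k^22^{j/2}/n)^j\leq(k^2n^{-1/4})^j$. For $j=k-i$ with $i<k/4$, we have
$$
g_j\leq\mu_k^{-1}\left(kn2^{-(2k-i-1)/2}\right)^i\leq\mu_k^{-1}n^{-i/2}.
$$
Thus $\sum g_j\to0$, and $X>0$ whp by Chebyshev's inequality. The argument for independent sets is identical.

\medskip
\noindent\textbf{Upper bound.} Let $k=\lfloor r(n)+\eps\rfloor+1$. Then $2\ell-\sqrt\ell\leq k\leq2\ell$, and $\mu_k\to0$ by (\ref{stirling}). Call a set \textit{homogeneous} if it is a clique or an independent set. A given set $S$ is homogeneous with probability at most $2^{1-\rho(S)}$.

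A $k$-set with $d$ clusters can be built by choosing one vertex in each cluster and then adding vertices close to earlier ones. By (\ref{ball}), there are at most $\binom nd\Lambda^{k-d}$ such sets, where $\Lambda=k(3\ell)^h=2^{o(\lambda)}$. We distinguish three kinds of sets.

\medskip
\noindent\textbf{1st Case: $d\geq\lambda$.} Put $c=k-d$, so that $2^{c/2}\leq n2^{-\lambda/2}$. By Proposition~\ref{freiman}, the expected number of homogeneous $k$-sets with $d$ clusters is at most
$$
2\binom n{k-c}\Lambda^c2^{\binom c2-\binom k2}\leq2\mu_k\left(\frac{k\Lambda2^{c/2}}{n-k}\right)^c\leq2^{1-c}\mu_k.
$$
The sum over $c\geq0$ tends to $0$.

\medskip
\noindent\textbf{2nd Case: $d<\lambda$ and $\rho(S)\geq2\lambda\ell$.} There are at most $n^\lambda\Lambda^k=2^{(1+o(1))\lambda\ell}$ such sets, so whp none is homogeneous.

\medskip
\noindent\textbf{3rd Case: $d<\lambda$ and $\rho(S)<2\lambda\ell$.} If $S$ is homogeneous, then so is the subset $F$ given by Proposition~\ref{fingerprint}. Let $d'$ be the number of vertices $z_i$ in that proposition. For each value of $d'$, the number of possible sets $F$ is at most
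$$
n^{d'}\left(1+\lambda(3\ell)^{9h\lambda}\right)^{\ell^{19/20}}=n^{d'+o(1)}.
$$
Each is homogeneous with probability at most $2n^{-d'-1/2}$. Summing over $d'<\lambda$, we find that this case occurs with probability at most $n^{-1/2+o(1)}$.
\end{proof}

\section{The chromatic number}

\begin{thm}\label{chromatic}
Almost all Steinhaus graphs on $n$ vertices have chromatic number $(1+o(1))\,n/(2\log n)$.
\end{thm}

For $G(n,1/2)$, Bollob\'as \cite{bollobas} showed by exponential concentration that every large set of vertices contains an almost maximum independent set. Corollary~\ref{twosets} only provides second moments. We shall use them to construct a well spread fractional colouring, and then round it. Two lemmas prepare the proof.

The first is the standard greedy colouring of a pseudo-random graph, as in \cite{AKS}.

\begin{lem}\label{greedy}
Whp, every $U\subset[n]$ induces a subgraph of chromatic number at most $40|U|/\ell+n^{0.95}$.
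\end{lem}

\begin{proof}
Let $M$ be the symmetric matrix with zero diagonal and entries $(-1)^{a_{i,j}}$. By Corollary~\ref{twosets}, a closed walk through four distinct separated vertices contributes $0$ to $\E\operatorname{tr}M^4$. There are at most $n^{3+o(1)}$ other closed walks of length $4$. So whp all eigenvalues of $M$ have absolute value at most $n^{0.8}$.

In that event, every set $U$ with $|U|\geq n^{0.9}$ has a vertex with at least $(|U|-1-n^{0.8})/2\geq|U|/4$ non-neighbours in $U$. Iterating, we find an independent set of size at least $\ell/40$ in every set of at least $n^{0.95}$ vertices. We remove such sets for as long as possible, and give each remaining vertex its own colour.
\end{proof}

The second lemma is a form of the R\"odl nibble. Its proof follows the reweighting scheme of Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT}. To allow sets of logarithmic size, we assume bounds on all codegrees and discard irregular vertices at each round. For non-negative weights $w(S)$ on a family of sets, we write $w^+(T)=\sum_{S\supset T}w(S)$.

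\begin{lem}\label{cover}
Fix $c>0$ and $0<\eps<1$, and put $\delta=n^{-c}$. Let $w$ be a non-negative weight on the non-empty subsets of $[n]$ of size at most $2\ell$. Suppose that $w^+(\{v\})=1$ for every vertex $v$, and $w^+(T)\leq\delta^{|T|-1}$ whenever $|T|\geq2$. Then, for large $n$, there is a random family which contains each $S$ with probability at most $(1+\eps)w(S)$, and which leaves each vertex uncovered with probability at most $\eps$.
\end{lem}

\begin{proof}
Let $p_i=e^{-\eps i}$, and fix $N$ with $p_N\leq\eps/2$. We construct random sets $[n]=W_0\supset\cdots\supset W_N$ and constants $c_i>0$ such that, for every fixed $K$,
\begin{equation}\label{invariant}
\Prob(T\subset W_i)=\left(1+O(n^{-c_i})\right)p_i^{|T|}\qquad\text{uniformly for }|T|\leq K\ell.
\end{equation}
The implied constants may depend on $K$, but $c_i$ does not. For $i=0$, this holds with $c_0=1$.

Suppose that $W=W_i$ has been constructed. We put $p=p_i$ and $\gamma=(n^{-c_i}+\ell\delta)^{1/3}$, and we define
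$$
\widetilde w(S)=w(S)p^{1-|S|}\mathbf1_{S\subset W},\qquad Y_v=\widetilde w^+(\{v\}),\qquad Y_{uv}=\widetilde w^+(\{u,v\}).
$$
A vertex $v\in W$ is \textit{regular} if $|Y_v-1|\leq\gamma$ and $\sum_{u\neq v}Y_{uv}^2\leq\gamma^2$. Given $W$, we select each set $S$ independently with probability $1-e^{-\eps\widetilde w(S)}$. The set $W_{i+1}$ consists of the regular vertices which lie in no selected set.

\medskip
\noindent\textbf{Step (1):} If $v\in T$ and $|T|\leq K\ell$, then $\Prob(v\text{ is irregular}\mid T\subset W)=O(\gamma)$.

For every $T'\ni v$ of size $O(\ell)$, the codegree bounds give
\begin{equation}\label{overlap}
\sum_{S\ni v,\ |S\cap T'|\geq2}w(S)\,|S\cap T'|\,p^{1-|S\cap T'|}\leq\sum_{j\geq2}j\left(\frac{|T'|\delta}p\right)^{j-1}=O(\ell\delta).
\end{equation}
By (\ref{invariant}), the conditional expectations of $Y_v$ and $Y_v^2$ are, up to factors $1+O(n^{-c_i})$,
$$
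\sum_{S\ni v}w(S)p^{1-|S\cap T|}
\quad\text{and}\quad
\sum_{S\ni v}w(S)p^{1-|S\cap T|}\sum_{S'\ni v}w(S')p^{1-|S'\cap(T\cup S)|}.
$$
By (\ref{overlap}) and $w^+(\{v\})=1$, both expectations are $1+O(\gamma^3)$. The conditional expectation of $\sum_{u\neq v}Y_{uv}^2$ is given by the same double sum with the extra factor $|S\cap S'|-1$. By (\ref{overlap}) with $T'=T\cup S$, it is $O(\ell\delta)=O(\gamma^3)$. Markov's inequality now proves the claim.

\medskip
\noindent\textbf{Step (2):} The set $W_{i+1}$ satisfies (\ref{invariant}).

Suppose that $T\subset W$ and that all its vertices are regular. Given $W$, the probability that $T\subset W_{i+1}$ is then $e^{-\eps Y}$, where $Y=\sum_{S\cap T\neq\emptyset}\widetilde w(S)$. We have
$$
\sum_{v\in T}Y_v-\sum_{\{u,v\}\subset T}Y_{uv}\leq Y\leq\sum_{v\in T}Y_v,
$$
so $Y=|T|+O(\ell^2\gamma)$. Together with Step (1), this yields
$$
\Prob(T\subset W_{i+1})=\left(1+O(\ell^2\gamma)\right)e^{-\eps|T|}\,\Prob(T\subset W),
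$$
and we may take $c_{i+1}=\min(c,c_i)/4$.

\medskip
Our family consists of all the selected sets. By (\ref{invariant}), it contains $S$ with probability at most
$$
(1+o(1))\sum_{i<N}\eps p_iw(S)\leq(1+o(1))\frac{\eps\,w(S)}{1-e^{-\eps}}\leq(1+\eps)w(S).
$$
An uncovered vertex either lies in $W_N$ or was irregular in some round. This has probability at most $\eps/2+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chromatic}]
The lower bound follows from Theorem~\ref{clique}, since $\chi\geq n/\alpha$. For the upper bound, fix $0<\eps<1/2$ and set
$$
k=\lfloor2(1-\eps)\ell\rfloor,\qquad\theta=k^2n^{-\eps},\qquad\delta=n^{-\eps/2}.
$$
Let $\mathcal I$ be the family of separated independent $k$-sets of $G$. We give each of its members the weight $w_0=2^{\binom k2}/\binom{n-1}{k-1}$. For every vertex $v$, we have $1-o(1)\leq\E w_0^+(\{v\})\leq1$.

Let $S$ be a separated $k$-set and $\emptyset\neq T\subset S$, and condition on $S\in\mathcal I$. Consider the sets $S'\in\mathcal I$ with $S'\supset T$ and $|S\cap S'|=j$. By Corollary~\ref{twosets}, their expected total weight is at most
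\begin{equation}\label{conditional}
k^{j-|T|}\left(\frac kn\right)^{j-1}2^{\binom j2}\leq\theta^{j-1},
\end{equation}
because $2^{j/2}\leq n^{1-\eps}$.

Two separated sets with a single common vertex belong to $\mathcal I$ independently. So (\ref{conditional}) gives $\Var w_0^+(\{v\})\leq2\theta$. It follows that $\E|w_0^+(\{v\})-1|=o(1)$, and the total weight of $\mathcal I$ is $(1+o(1))n/k$ whp.

We now delete two kinds of sets from $\mathcal I$. The first are those containing a vertex with $w_0^+(\{v\})>1+\eps$. Since $z\leq2\eps^{-2}(z-1)^2$ for $z>1+\eps$, their expected total weight is $O(n\theta)=o(n/k)$. The second are those containing a set $T$ with $|T|\geq2$ and $w_0^+(T)>\delta^{|T|-1}$. By (\ref{conditional}) and Markov's inequality, given that $S\in\mathcal I$, it is of this kind with probability at most
$$
\sum_{t\geq2}2k^t(\theta/\delta)^{t-1}=o(1).
$$
Hence whp the remaining sets still have total weight $(1+o(1))n/k$.

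Fix a graph for which this holds and for which the conclusion of Lemma~\ref{greedy} holds. We divide the remaining weights by $1+\eps$, and put weights on singletons so that each vertex receives total weight $1$. The resulting weight $w$ satisfies the hypotheses of Lemma~\ref{cover}. Its $k$-sets have total weight at most $n/k$, and its singletons have total weight at most $\eps n$.

In the random family given by that lemma, the expected number of $k$-sets is at most $(1+\eps)n/k$. The expected number of vertices outside these $k$-sets is at most $3\eps n$. We use one colour for each $k$-set, and colour the other vertices by Lemma~\ref{greedy}. Taking expectations,
$$
\chi(G)\leq(1+\eps)\frac nk+120\,\eps\frac n\ell+n^{0.95}.
$$
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Isomorphic Steinhaus graphs}

An ordering $(v_1,\ldots,v_n)$ of the vertices of $G$ is a \textit{Steinhaus ordering} if the adjacency matrix written in this order satisfies (\ref{rule}). That rule is invariant under $(i,j)\mapsto(n+1-j,n+1-i)$, so the reverse of a Steinhaus ordering is again one. The graph obtained from $G$ by reversing its vertices is known as its \textit{partner}.

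\begin{thm}\label{rigid}
For almost all Steinhaus graphs, the only Steinhaus orderings are $(1,2,\ldots,n)$ and $(n,\ldots,2,1)$.
\end{thm}

For distinct vertices $u$ and $v$, let $e(u,v)=m(\min(u,v),\max(u,v))$. An \textit{arc} is an ordered pair of distinct vertices. Two arcs are \textit{remote} if no vertex of one is close to a vertex of the other. For disjoint arcs $\sigma=(u,u')$ and $\tau=(z,z')$, we set
$$
R(\sigma,\tau)=e(u,z)+e(u,z')+e(u',z').
$$
If $\sigma_a=(v_a,v_{a+1})$ are the arcs of a Steinhaus ordering, then $f(R(\sigma_a,\sigma_b))=0$ whenever $a+1<b$.

\begin{lem}\label{arcs}
If $R(\sigma,\tau)=0$, then $u'-u=z'-z$, and this number has the sign of $z-u$.
\end{lem}

\begin{proof}
The three pairs form the path $z,u,z',u'$. By Lemma~\ref{three}, they also form the path $j,i,j+q,i+q$, with $i<j$ and $q\geq1$. So $(z,u,z',u')$ is either $(j,i,j+q,i+q)$ or its reverse, and the claim holds in both cases.
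\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We first establish two properties which hold whp, and then show that they imply the statement.

\medskip
\noindent\textbf{Step (1):} Let $t=\lceil\ell^{5/2}\rceil$. Whp, whenever pairwise remote arcs $\tau_1,\ldots,\tau_t$ satisfy $f(R(\tau_a,\tau_b))=0$ for all $a<b$, fewer than $3t\ell$ of these functions $R(\tau_a,\tau_b)$ are non-zero.

Points arising from different pairs $\{a,b\}$ are not close. By Corollary~\ref{direct}, the non-zero functions $R(\tau_a,\tau_b)$ are linearly independent. The property therefore fails with probability at most $n^{2t}2^{-3t\ell}=n^{-t}$.

\medskip
\noindent\textbf{Step (2):} Whp, for every arc $\sigma=(u,u')$ and every integer $1\leq q\leq n/10$ with $q\neq u'-u$, each of the sets
\begin{gather*}
\{z\in[0.6n,0.9n]:f(R(\sigma,(z,z+q)))=1\},\\
\{z\in[0.1n,0.4n]:f(R((z,z+q),\sigma))=1\}
\end{gather*}
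has at least $n/(30\ell)$ elements. Here only arcs $(z,z+q)$ disjoint from $\sigma$ are considered.

Fix $\sigma$, $q$ and one of the two intervals. By (\ref{ball}), a given arc is remote from all but $n^{o(1)}$ of the arcs $(z,z+q)$. We can thus choose greedily, without looking at $f$, at least $n/(30\ell)$ disjoint groups of $\lceil5\ell\rceil$ values of $z$, such that the arcs within a group are remote from each other and from $\sigma$. The corresponding functions $R$ are non-zero by Lemma~\ref{arcs}, and those of one group are linearly independent by Corollary~\ref{direct}. So $f$ vanishes on a whole group with probability at most $n^{-5}$. There are at most $2n^4$ groups altogether.

\medskip
\noindent\textbf{Step (3):} Under these properties, every Steinhaus ordering is nearly monotone.

Let $(v_1,\ldots,v_n)$ be a Steinhaus ordering, with arcs $\sigma_a$, and let $q_a=v_{a+1}-v_a$. Call a pair $a<b<n$ \textit{defective} unless $q_a=q_b$ and $q_a(v_b-v_a)>0$. Let $D$ be the number of defective pairs.

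Choose $t$ indices independently and uniformly in $[n-1]$. Their arcs are pairwise remote except with probability at most $n^{-1+o(1)}$. When they are, Step (1) and Lemma~\ref{arcs} show that the sample contains fewer than $3t\ell$ defective pairs. Taking expectations,
$$
\binom t2\frac{2D}{(n-1)^2}\leq3t\ell+o(1),
$$
and so $D=O(n^2\ell^{-3/2})$.

Some index lies in at most $2D/(n-1)$ defective pairs. Hence there is $q$ such that $q_a=q$ for all but $O(n\ell^{-3/2})$ indices. Replacing the ordering by its reverse if necessary, we may assume that $q>0$. An inversion $a<b$, $v_a>v_b$, is defective, or has $q_a\neq q$, or has $b=n$. There are thus $O(n^2\ell^{-3/2})$ inversions. Since $|v_a-a|$ is at most the number of inversions involving $a$, all but $O(n\ell^{-3/2})$ indices $b$ satisfy
\begin{equation}\label{typical}
q_b=q\qquad\text{and}\qquad|v_b-b|\leq n/100.
\end{equation}
Two consecutive indices satisfy (\ref{typical}), so $q\leq n/10$.

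\medskip
\noindent\textbf{Step (4):} All the differences $q_a$ are equal to $q$.

Let $a\leq n/2$. All but $O(n\ell^{-3/2})$ vertices $z\in[0.6n,0.9n]$ are of the form $v_b$ with $b$ as in (\ref{typical}). For these, $b>a+1$ and $\sigma_b=(z,z+q)$, so $f(R(\sigma_a,(z,z+q)))=0$. Step (2) then forces $q_a=q$. For $a>n/2$, we argue in the same way with the other interval.

Finally, $(n-1)q=v_n-v_1\leq n-1$. Hence $q=1$ and $v_a=a$ for all $a$.
\end{proof}

\begin{cor}
The number of isomorphism classes of Steinhaus graphs on $n$ vertices is $(1+o(1))2^{n-2}$. Almost all Steinhaus graphs have no non-trivial automorphism.
\end{cor}

\begin{proof}
A graph equal to its partner satisfies $a_{i,i+1}=a_{n-i,n-i+1}$ for all $i$. The monomials $m(i,i+1)$ have distinct orders at $0$, so this has probability at most $2^{1-n/2}$. Every isomorphism from $G$ to a Steinhaus graph gives a Steinhaus ordering of $G$. By Theorem~\ref{rigid}, all but $o(2^n)$ of the $2^{n-1}$ Steinhaus graphs are therefore asymmetric and lie in an isomorphism class of size exactly $2$. The others account for $o(2^n)$ classes.
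\end{proof}

\section{Concluding remarks and open problems}

Sections 4 and 5 show that $n-1$ random bits, propagated by the rule (\ref{rule}), reproduce the clique number, the independence number and the asymptotic chromatic number of $G(n,1/2)$. In particular, almost all Steinhaus graphs have no clique and no independent set on $2\log n$ vertices. Section 6 shows that a typical Steinhaus graph, given without labels, determines its generating sequence up to passing to the partner. We end with two questions which our arguments do not answer.

\begin{openprob}
Does the chromatic number of a random Steinhaus graph have the same second-order term as that of $G(n,1/2)$?
\end{openprob}

\begin{openprob}
Modulo an odd prime $p$, the rule (\ref{rule}) defines a colouring of the edges of the complete graph with $p$ colours. Is the size of the largest monochromatic clique concentrated on the same values as for a uniformly random colouring?
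\end{openprob}

For Problem 2, the main task is to find a substitute for Theorem~\ref{key}. Its proof uses the fact that the Cartier operators send monomials to monomials or to zero, which is special to characteristic $2$.

\end{document}
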